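\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathfrak X}
\newcommand\A{\mathfrak A}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\tr{\operatorname{tr}}
\newcommand\rank{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Perfect determinantal measures and total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
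Olshanski called a quasi-invariant measure on a space of particle configurations perfect if it induces a quasifree state on the gauge invariant CAR algebra. He proved that discrete orthogonal polynomial ensembles and certain of their limits are perfect.

We find all perfect measures. Their canonical kernels are the totally nonnegative projections without a certain explicit obstruction, together with the convex combinations of two nested such projections that differ by rank one. The main step is a Ptolemy inequality for the variances of particle numbers, which shows that every totally nonnegative projection gives a number rigid measure.

As applications, we remove the technical hypotheses from Olshanski's limit theorem, prove perfectness for the half-line spectral projections of every essentially selfadjoint Jacobi matrix, and show that the gamma kernel measures are pairwise disjoint.
\end{abstract}

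\maketitle
\tableofcontents

\section{Introduction}

The squares of the normalized Pl\"ucker coordinates of a subspace $L\subset\R^n$ form a probability measure on the subsets of $\{1,\dots,n\}$. When the coordinates are nonnegative, $L$ is recovered from this measure by taking square roots. Here is the classical source of such subspaces; see \cite{GK}.

\smallskip
\noindent\textbf{Theorem.} \emph{Let $J$ be a finite real symmetric tridiagonal matrix with positive entries next to the diagonal. For each $k$, the span of the eigenvectors with the $k$ largest eigenvalues has positive Pl\"ucker coordinates.}
\smallskip

(This is the Perron--Frobenius theorem for $J$ acting on the $k$th exterior power as a derivation.)

In infinite dimension the measure is usually diffuse, and there are no coordinates to take roots of. Olshanski \cite{O20} found a substitute for this operation, and called a measure perfect if it succeeds. Our aim is to determine exactly when that happens.

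\subsection{Determinantal measures and quasifree states}

Our notation follows \cite{O20}. Throughout, $\X$ is an ordered set isomorphic to a finite or infinite interval of $\Z$. Points of $\Om=\{0,1\}^\X$ are identified with subsets of $\X$. Quasi-invariance and orbits refer to the group of finitary permutations of $\X$.

Let $\A^0$ be the gauge invariant part of the CAR algebra with generators $a_x^\pm$, $x\in\X$. For $u\in\ell^2(\X)$ put $a^+(u)=\sum u(x)a^+_x$ and $a^-(u)=a^+(u)^*$. An operator $0\le K\le1$ on $\ell^2(\X)$, called a positive contraction, defines the \emph{quasifree state}
\begin{equation}\label{eq:qf}
\varphi[K]\bigl(a^+(u_n)\cdots a^+(u_1)a^-(v_1)\cdots a^-(v_n)\bigr)=\det[(Ku_i,v_j)].
\end{equation}
The elements $a_x^+a_x^-$ generate a copy of $C(\Om)$, and the restriction of $\varphi[K]$ to it is the determinantal measure $M^K$ with kernel $K(x,y)=(Ke_y,e_x)$. We write $K_A$ for the compression of $K$ to $\ell^2(A)$.

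For a finite interval $F$, the local algebra $\A^0(F)$ is $\bigoplus_m\operatorname{End}\bigwedge^m\C^F$. Let $e_X$ be the wedge product of the $e_x$, $x\in X$, in increasing order. For $X,Y\subset F$ with $|X|=|Y|$, let $E^F_{XY}$ be the matrix unit taking $e_Y$ to $e_X$. These elements span a dense subalgebra of $\A^0$. For intervals $F\subset F'$ we have $E^F_{XY}=\sum_{Z\subset F'\setminus F}E^{F'}_{X\cup Z,Y\cup Z}$.

\subsection{Perfect measures}

Let $M$ be a probability measure on $\Om$. Restrict it to $\{\om\cap F=X\}$, and denote by $M_X$ the image under $\om\mapsto\om\setminus F$. Set
\begin{equation}\label{eq:tau}
\tau[M](E^F_{XY})=\int\sqrt{dM_X\,dM_Y}.
\end{equation}
This defines a state on $\A^0$, which for quasi-invariant $M$ is the state constructed in \cite{O20}; see \S\ref{sec:rep}.

\begin{definition}[{\cite{O20}}]
$M$ is \emph{perfect} if it is quasi-invariant and $\tau[M]=\varphi[K]$ for some $K$. Then $M=M^K$, and $K$ is called the \emph{canonical kernel} of $M$.
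\end{definition}

Olshanski proved that discrete orthogonal polynomial ensembles are perfect \cite[Theorem 5.1]{O20}. His main limit theorem \cite[Theorem 8.1]{O20} extends this to projections $K$ on $\ell^2(\X)$, $\X\subset\R$, under three conditions:
\begin{enumerate}
\item $\sum_{x\in\X}(1+x^2)^{-1}<\infty$;
\item neither the range nor the kernel of $K$ contains a nonzero finitely supported vector;
\item $K$ is a limit of orthogonal polynomial kernels on a suitable nested sequence of subsets.
\end{enumerate}
The proof uses the multiplicative functionals of Bufetov \cite{B18}, who had established quasi-invariance for a wide class of integrable kernels. Koshida \cite{Ko} extended the notion to Pfaffian processes and verified it for quasi-invariant Schur measures. Sato \cite{Sa} studied related dynamics. We know of no earlier characterization of perfect measures.

\subsection{Totally nonnegative kernels}

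\begin{definition}
A positive contraction $K$ is \emph{totally nonnegative} if $\varphi[K](E^F_{XY})\ge0$ for all finite intervals $F$ and all $X,Y\subset F$ with $|X|=|Y|$.
\end{definition}

If $1-K_F$ is invertible, then $\varphi[K](E^F_{XY})$ equals $\det(1-K_F)$ times the $(Y,X)$ minor of $K_F(1-K_F)^{-1}$. In this case the condition for $F$ says that all minors of the latter matrix are nonnegative. For a projection of finite rank, total nonnegativity says that the Pl\"ucker coordinates of the range can be taken nonnegative; for $\X$ finite this is the setting of \cite{Po,BK}. Totally nonnegative kernels are real, and their class is closed under pointwise limits.

\subsection{Organization of the paper and summary of results}

\subsubsection{The classification}
By \eqref{eq:tau}, a canonical kernel is totally nonnegative. After preliminaries in Section \ref{sec:pre}, we prove in Sections \ref{sec:ptolemy}--\ref{sec:A} that this local condition is almost sufficient.

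\begin{theorem}\label{thm:A}
For a positive contraction $K$, the following are equivalent:

{\rm(a)} $\tau[M^K]=\varphi[K]$;

{\rm(b)} $K$ is totally nonnegative and $\rank(K-K^2)\le1$;

{\rm(c)} $K=(1-t)P+tP'$, where $0<t<1$ and $P\le P'$ are totally nonnegative projections with $\rank(P'-P)\le1$.
\end{theorem}

It remains to decide when $M^K$ is quasi-invariant. Let $K$ be a projection with range $L$. A \emph{cut} is a set $I\subset\X$ such that $I$ or $I^c=\X\setminus I$ is an interval, finite or not. Let $\chi_I$ be the projection onto $\ell^2(I)$, and let $K^I$ be the projection onto
\begin{equation}\label{eq:LI}
L_I=\overline{\chi_IL}\oplus(L\cap\ell^2(I^c)).\quad\text{Then}\quad L_I^\perp=(L^\perp\cap\ell^2(I))\oplus\overline{\chi_{I^c}L^\perp}.
\end{equation}

\begin{definition}
A cut $I$ is a \emph{barrier} for $K$ if $L^\perp\cap\ell^2(I)\ne0$, $L\cap\ell^2(I^c)\ne0$, and $K-K^I$ is Hilbert--Schmidt.
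\end{definition}

The next theorem is proved in Section \ref{sec:B}.

\begin{theorem}\label{thm:B}
For a totally nonnegative projection $K$, the measure $M^K$ is quasi-invariant if and only if $K$ has no barrier. The canonical kernels of perfect measures are exactly the operators in Theorem \ref{thm:A}{\rm(c)} for which $P$ and $P'$ have no barrier.
\end{theorem}

On a half-line the answer is especially simple.

\begin{corollary}\label{cor:half}
A projection $K$ on $\ell^2(\Z_{\ge0})$ of infinite rank and corank is the canonical kernel of a perfect measure if and only if, for every $F=\{0,\dots,n\}$, we have $0<K_F<1$ and all minors of $K_F(1-K_F)^{-1}$ are nonnegative.
\end{corollary}

\subsubsection{The method}
The passage from finite intervals to $\X$ rests on number rigidity in the sense of Ghosh and Peres \cite{GP}. Rigidity is usually derived from bounds on the decay of the kernel, as in \cite{Gh,B16}. We derive it from total nonnegativity alone. The key fact, Proposition \ref{prop:ptolemy}, is that the exponentiated variance of the number of particles between two points satisfies Ptolemy's inequality.

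\subsubsection{Applications}
In Section \ref{sec:app} we show that Olshanski's limit theorem holds with condition (1) and the nesting in (3) deleted, and with (2) weakened to the necessary condition $0<K(x,x)<1$. We then prove that the half-line spectral projections of all essentially selfadjoint Jacobi matrices give perfect measures; in general these kernels are not integrable. Finally, we answer a question from the introduction to \cite{O11} by showing that the gamma kernel measures are pairwise disjoint.

\section{Preliminaries on states}\label{sec:pre}

In this section we recall the representations built in \cite{O20} and collect what we need about quasifree states.

\subsection{The representation $T[\nu]$}\label{sec:rep}

A quasi-invariant probability measure $\nu$ gives a representation $T=T[\nu]$ of $\A^0$ on $L^2(\Om,\nu)$ \cite[Theorem 4.1 and Corollary 4.3]{O20}. In it, $C(\Om)$ acts by multiplication. The function $T(E^F_{XY})\Psi$ vanishes unless $\om\cap F=X$, and
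\begin{equation}\label{eq:T}
(T(E^F_{XY})\Psi)(X\cup\eta)=\sqrt{\tfrac{d\nu_Y}{d\nu_X}(\eta)}\;\Psi(Y\cup\eta),\qquad\eta\subset\X\setminus F.
\end{equation}
Since $L^\infty(\Om,\nu)$ is maximal abelian, the commutant of $T$ consists of multiplication operators. In particular it is commutative.

The \emph{state of} a unit vector $\Psi$ is $a\mapsto(T(a)\Psi,\Psi)$. Any probability measure $M$ is absolutely continuous with respect to some quasi-invariant $\nu$, for instance a convex combination of all its translates. By \eqref{eq:T}, the state of $\Psi=\sqrt{dM/d\nu}$ is $\tau[M]$.

\begin{lemma}\label{lem:dom}
If $\varphi[Q]\le C\tau[M]$ for some constant $C$, then $Q$ is totally nonnegative.
\end{lemma}

\begin{proof}
We have $\varphi[Q](a)=(T(a)g\Psi,\Psi)$ for some positive operator $g$ in the commutant. Thus $g$ is a nonnegative function, and \eqref{eq:T} applies.
\end{proof}

\subsection{Quasifree states}

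We use three standard facts; see \cite[\S5.2]{BR} for background.

(Q1) On a finite set, the density matrix of $\varphi[Q]$ is diagonal in the wedge products of eigenvectors of $Q$. Each eigenvector is present independently, with probability equal to its eigenvalue.

(Q2) By \eqref{eq:qf}, $\varphi[K+sww^*]$ is an affine function of $s$. Here $ww^*=(\,\cdot\,,w)w$.

(Q3) Let $P$ be the projection onto $L$. Then $\varphi[P]$ is the only state that vanishes on $a^-(u)a^+(u)$ and $a^+(v)a^-(v)$ for $u$ and $v$ in total subsets of $L$ and $L^\perp$, respectively. A vector with this state is annihilated by every monomial ending in $a^+(u)$, $u\in L$, or in $a^-(v)$, $v\in L^\perp$.

The next lemma is a version of the conditional kernel construction of \cite{Ly,BQS}.

\begin{lemma}\label{lem:cond}
Let $K$ be totally nonnegative and let $F$ be a finite interval. For $M^K$-almost every $\eta=\om\setminus F$, there is a totally nonnegative $K^\eta$ on $\ell^2(F)$ such that $M^{K^\eta}$ is the conditional law of $\om\cap F$ given $\eta$. Moreover, $\varphi[K](a)=\int\varphi[K^\eta](a)\,dM^K$ for $a\in\A^0(F)$.
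\end{lemma}

\begin{proof}
Conditioning $\varphi[K]$ on a value $\om(z)=j$ of positive probability gives a quasifree state on $\A^0(\X\setminus\{z\})$. By \eqref{eq:qf}, its kernel is
\[
K(x,y)-\frac{K(x,z)K(z,y)}{K(z,z)-1+j}.
\]
Hence, for a finite interval $F'\supset F$, conditioning on $\om\cap(F'\setminus F)=Z$ gives a quasifree state on $\A^0(F)$. Its value at $E^F_{XY}$ is a positive multiple of $\varphi[K](E^{F'}_{X\cup Z,Y\cup Z})\ge0$. As $F'$ increases to $\X$, these states form a bounded martingale. Its limit has the required properties.
\end{proof}

For projections $P,Q$, put $d(P,Q)=\det(1-(P-Q)^2)$ if $P-Q$ is Hilbert--Schmidt, and $d(P,Q)=0$ otherwise. The following is the familiar overlap formula for Fock vacua, in the form that we need.

\begin{lemma}\label{lem:overlap}
For every projection $P$ there is a projection $\Pi_P$ on $L^2(\Om,\nu)$, of rank at most one, whose range contains a unit vector $\Psi$ if and only if $\Psi$ has state $\varphi[P]$. If $Q$ is a projection and $\Psi$ has state $\varphi[Q]$, then $\|\Pi_P\Psi\|^2=d(P,Q)^{1/2}$.
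\end{lemma}

\begin{proof}
Choose an orthonormal eigenbasis $w_1,w_2,\dots$ of $P$. Let $q_j=a^+(w_j)a^-(w_j)$ if $Pw_j=w_j$, and $q_j=a^-(w_j)a^+(w_j)$ otherwise. The projections $T(q_1\cdots q_n)$ decrease to a projection $\Pi_P$, whose range is as stated by (Q3). By polarization, $\Pi_PT(a)\Pi_P=\varphi[P](a)\Pi_P$. Two orthogonal unit vectors in the range would therefore generate orthogonal equivalent subrepresentations. This is impossible, because the commutant is commutative.

Let $p_n$ be the projection onto the span of $w_1,\dots,w_n$, and put
\[
R=PQ+(1-P)(1-Q)=1+(2P-1)(Q-P).
\]
Then $R^*R=1-(P-Q)^2$. By \eqref{eq:qf}, $\varphi[Q](q_1\cdots q_n)=\det R_n$, where $R_n=p_nRp_n$ acts on the range of $p_n$. Also
\[
R_n^*R_n=p_n\bigl(1-(P-Q)^2\bigr)p_n-B_n^*B_n,\qquad B_n=(1-p_n)(R-1)p_n.
\]
If $P-Q$ is Hilbert--Schmidt, then $B_n\to0$ in that norm, so $(\det R_n)^2\to d(P,Q)$. Otherwise $(\det R_n)^2\le\exp(-\tr p_n(P-Q)^2)\to0$.
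\end{proof}

\section{A Ptolemy inequality}\label{sec:ptolemy}

Write $N_A=|\om\cap A|$, and let $\sigma(A,C)=\sum_{x\in A,\,y\in C}|K(x,y)|^2$. For disjoint finite sets, $\sigma(A,C)=-\Cov(N_A,N_C)$ under $M^K$.

\begin{proposition}\label{prop:ptolemy}
Let $K$ be totally nonnegative, and let $A<B<C$ be consecutive finite intervals, possibly empty, with union $F$. Put $\alpha=-\Cov(N_A,N_C)$ and $\beta=\Cov(N_B,N_F)$. Then $\alpha,\beta\ge0$ and
\[
e^{-4\alpha}+e^{-4\beta}\ge1.
\]
\end{proposition}

The proof exchanges two copies of the system over $A\cup C$ and sorts the terms by parity. This device is known from computations of the R\'enyi entropy of two intervals; see \cite{FC}.

\begin{proof}
\emph{Step} 1 (Dilation). Place a copy $D$ of $F$ to the right of $F$. On $\ell^2(F\sqcup D)$ consider the real projection
\[
P=\begin{bmatrix}K_F&\sqrt{K_F-K_F^2}\\ \sqrt{K_F-K_F^2}&1-K_F\end{bmatrix}.
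\]
In this proof $\sigma$ refers to $P$. The total number of particles under $M^P$ is constant, so $\alpha=\sigma(A,C)$ and $\beta=\sigma(B,D)$.

Let $\xi=\sum\Delta(\om)e_\om$ be the wedge product of a real orthonormal basis of the range of $P$. The numbers $\Delta(\om)$ may have either sign. However,
\begin{equation}\label{eq:rho}
\sum_{d\subset D}\Delta(X\cup d)\Delta(Y\cup d)=\varphi[K](E^F_{XY})\ge0.
\end{equation}
For $\eps,\delta\in\{\pm1\}$, let $U$ be the diagonal unitary equal to $i,\delta,\eps i,1$ on $A,B,C,D$, respectively. Let $\Theta(\eps,\delta)$ be the squared modulus of the determinant of the compression of $U$ to the range of $P$. Thus $\Theta(\eps,\delta)=|\det(1+(U-1)P)|^2$.

\smallskip
\emph{Step} 2 (Use of positivity). We claim that
\begin{equation}\label{eq:four}
\Theta(1,1)+\Theta(-1,-1)\le\Theta(-1,1)+\Theta(1,-1).
\end{equation}
Regard $U$ as a real operator $U_\R$ on the space with basis $e_x$, $e'_x=ie_x$. Let $\xi'$ be the copy of $\xi$ in the primed basis. The squared modulus of a complex determinant is the corresponding real determinant, so
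\[
\Theta(\eps,\delta)=\bigl((\textstyle\bigwedge U_\R)(\xi\wedge\xi'),\,\xi\wedge\xi'\bigr).
\]
Write configurations as $abcd$, with $a\subset A$, $b\subset B$, and so on, and omit wedge signs. The operator $\bigwedge U_\R$ takes $e_ae_be_ce_d\,e'_{a'}e'_{b'}e'_{c'}e'_{d'}$ to
\[
(-1)^{|a'|+|c'|}\,\eps^{|c|+|c'|}\,\delta^{|b|+|b'|}\;e'_ae_be'_ce_d\,e_{a'}e'_{b'}e_{c'}e'_{d'}.
\]
This term contributes only if $|a|+|c|=|a'|+|c'|$; call the common value $s$. Modulo $2$, put $m\equiv|a|+|a'|\equiv|c|+|c'|$ and $n\equiv|b|+|b'|$. Reordering the last product as $e_{a'}e_be_{c'}e_d\,e'_ae'_{b'}e'_ce'_{d'}$ takes
\[
|b|(|a|+|a'|)+|b'|(|c|+|c'|)+2s|d|+s^2\equiv mn+s
\]
transpositions. Therefore
\[
\Theta(\eps,\delta)=\sum_{m,n\in\{0,1\}}(-1)^{mn}\eps^m\delta^nZ_{mn},
\]
where $Z_{mn}$ is the sum of
\[
\Delta(abcd)\Delta(a'bc'd)\cdot\Delta(a'b'c'd')\Delta(ab'cd')
\]
over the terms with the given parities. Summing first over $d$ and $d'$ and using \eqref{eq:rho}, we get $Z_{mn}\ge0$. Hence $\sum\eps\delta\,\Theta(\eps,\delta)=-4Z_{11}\le0$, which is \eqref{eq:four}.

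\smallskip
\emph{Step} 3 (Estimate of the determinants). We claim that $\Theta(1,1)>0$ and
\begin{equation}\label{eq:ratio}
\Theta(-1,1)\le e^{-4\sigma(A,C)}\,\Theta(1,1).
\end{equation}
For $\delta=1$, the determinant $\det(1+(U-1)P)$ can be computed on $\ell^2(A\cup C)$. On that space put $H=2P_{A\cup C}-1$, and let $S$ equal $1$ on $A$ and $\eps$ on $C$. Then
\[
1+(U-1)P_{A\cup C}=\tfrac12(U-1)(H-iS),\qquad(H-iS)^*(H-iS)=1+H^2+i[S,H].
\]
The entries of $U-1$ on $A\cup C$ have modulus $\sqrt2$. So $\Theta(1,1)>0$. Taking $\eps=-1$ in $S$, we also get
\[
\frac{\Theta(-1,1)}{\Theta(1,1)}=\det(1+Y),\qquad Y=i(1+H^2)^{-1/2}[S,H](1+H^2)^{-1/2}.
\]
The matrix $Y$ is Hermitian with purely imaginary entries, so its spectrum is symmetric about $0$. Since $1+Y\ge0$, its eigenvalues $y$ lie in $[-1,1]$. Thus
\[
\det(1+Y)=\prod_{y>0}(1-y^2)\le\exp(-\tfrac12\|Y\|_2^2),
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Since $\|H\|\le1$, we have $\|Y\|_2^2\ge\frac14\|[S,H]\|_2^2=8\sigma(A,C)$. This proves \eqref{eq:ratio}.

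\smallskip
\emph{Step} 4. The quantity $\Theta$ is unchanged if $U$ is multiplied by a scalar of modulus one. As $P$ is real, it is also unchanged if $U$ is conjugated. So $\Theta(1,\delta)$ can be computed from the entries $1,\delta i,1,i$ in place of $i,\delta,i,1$. Step 3, applied to the pair $D,B$, now gives $\Theta(1,-1)\le e^{-4\sigma(B,D)}\Theta(1,1)$. Substitute both bounds in \eqref{eq:four} and discard $\Theta(-1,-1)\ge0$.
\end{proof}

Now let $\X=\Z$. Define the height function $h$ by $h(0)=0$ and $h(p)-h(p-1)=\om(p)$, and put
\[
G(p,q)=\Cov(h(p),h(q)),\qquad\varrho(p,q)=e^{-4G(p,q)}.
\]

\begin{corollary}\label{cor:triangle}
If $K$ is totally nonnegative, then $\varrho(p,r)\le\varrho(p,q)+\varrho(q,r)$ for all $p,q,r\in\Z$.
\end{corollary}

\begin{proof}
Put $\lambda_{pq}=\exp(2\Var(h(p)-h(q)))$. For $p_1\le p_2\le p_3\le p_4$, apply Proposition \ref{prop:ptolemy} to the intervals $(p_1,p_2]$, $(p_2,p_3]$, $(p_3,p_4]$. Expanding the variances gives
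\[
\lambda_{p_1p_4}\lambda_{p_2p_3}=e^{-4\alpha}\lambda_{p_1p_3}\lambda_{p_2p_4},\qquad\lambda_{p_1p_2}\lambda_{p_3p_4}=e^{-4\beta}\lambda_{p_1p_3}\lambda_{p_2p_4}.
\]
So each of the three products is at most the sum of the other two. Use this for the points $0,p,q,r$, and note that $\varrho(p,q)=\lambda_{pq}/(\lambda_{0p}\lambda_{0q})$.
\end{proof}

In metric geometry, an inequality of this shape is called strong hyperbolicity \cite{NS}.

\section{Linear statistics with small variance}\label{sec:var}

For a real finitely supported function $f$, put $N_f=\sum f(x)\om(x)$. Under $M^K$,
\begin{gather*}
\Var N_f=\mathcal E_K(f)+\sum_xf(x)^2(K-K^2)(x,x),\\
\mathcal E_K(f)=\tfrac12\sum_{x,y}|K(x,y)|^2(f(x)-f(y))^2.
\end{gather*}

\begin{proposition}\label{prop:cap}
Let $K$ be totally nonnegative, let $F$ be a finite interval, and put $\kappa=\sum_{x\in F}(K-K^2)(x,x)$. There is a finitely supported $f:\X\to[0,1]$, equal to $1$ on $F$, such that $\Var N_f\le\kappa+3$.
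\end{proposition}

\begin{proof}
Extending $K$ by zero preserves total nonnegativity. So we may assume that $\X=\Z$ and $F=\{1,\dots,s\}$. We shall average $N_{(q,p]}$ over endpoints that are evenly spread with respect to $\varrho$.

\smallskip
\emph{Step} 1 (Choice of endpoints). Put
\[
t(p)=\varrho(s,p),\quad g_-=\sigma(F,(-\infty,0]),\quad g_+=g_-+\kappa,\quad r_\pm=e^{-4g_\pm}.
\]
For $p\ge s$ we have $G(s,p)=g_++\sigma(F,(p,\infty))$, so $t(p)\to r_+$ as $p\to+\infty$. For $q\le0$ we have $G(s,q)=\sigma(F,(q,0])$, so $t(q)\to r_-$ as $q\to-\infty$. For $\theta\in[0,1]$ define
\begin{align*}
p(\theta)&=\min\{p\ge s:\ t(p)\ge\theta r_+/2\},\\
q(\theta)&=\min\bigl(\{q\le0:\ t(q)\ge(2+\theta)r_-\}\cup\{0\}\bigr).
\end{align*}
Both functions are bounded. Let $f(x)$ be the Lebesgue measure of the set of $\theta$ with $q(\theta)<x\le p(\theta)$. Then $f$ is finitely supported, $f=1$ on $F$, and
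\begin{equation}\label{eq:Nf}
N_f=\int_0^1\bigl(h(p(\theta))-h(q(\theta))\bigr)\,d\theta.
\end{equation}

\emph{Step} 2 (Three bounds). Since $\sum_{y\ne x}|K(x,y)|^2\le K(x,x)-K(x,x)^2\le\frac14$, we have $|\Cov(\om(x),N_A)|\le\frac14$ for every finite $A$. Hence moving one argument of $\varrho$ by $1$ changes $\varrho$ by a factor of at most $e$.

Let $\theta<\theta'$, $p=p(\theta)$, $p'=p(\theta')$. If $p>s$, then Corollary \ref{cor:triangle} gives
\[
e\,\varrho(p,p')\ge\varrho(p-1,p')\ge t(p')-t(p-1)\ge(\theta'-\theta)r_+/2.
\]
If $p=s$, then $\varrho(p,p')=t(p')\ge\theta'r_+/2$. In both cases
\begin{equation}\label{eq:b1}
G(p(\theta),p(\theta'))\le g_++\tfrac14\log\frac{2e}{|\theta-\theta'|}.
\end{equation}

Next let $q=q(\theta)$, $q'=q(\theta')$. By minimality, $t(q-1)<(2+\theta)r_-$. If $q'<0$, then
\[
e\,\varrho(q,q')\ge t(q')-t(q-1)\ge(\theta'-\theta)r_-.
\]
If $q'=0$, then $\varrho(q,q')=1\ge r_-$. In both cases
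\begin{equation}\label{eq:b2}
G(q(\theta),q(\theta'))\le g_-+\tfrac14\log\frac e{|\theta-\theta'|}.
\end{equation}

Finally, $t(q(\theta))\le e\,t(q(\theta)-1)\le3er_-$. So for all $\theta,\theta'$,
\begin{equation}\label{eq:b3}
G(p(\theta'),q(\theta))=\sigma\bigl([1,p(\theta')],(q(\theta),0]\bigr)\ge G(s,q(\theta))\ge g_--\tfrac14\log3e.
\end{equation}

\emph{Step} 3. The integral of $-\log|\theta-\theta'|$ over the unit square is $\frac32$. Thus \eqref{eq:Nf}--\eqref{eq:b3} give
\[
\Var N_f\le g_+-g_-+\tfrac14\log2e+\tfrac14+\tfrac34+\tfrac12\log3e<\kappa+3.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:gn}
Let $K$ be totally nonnegative with $\tr(K-K^2)<\infty$. Let $P$ and $Q$ be projections that differ from $K$ by Hilbert--Schmidt operators. Then there are finitely supported $g_n:\X\to[0,1]$, equal to $1$ on any given finite set for large $n$, such that $\Var N_{g_n}\to0$ under both $M^P$ and $M^Q$.
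\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:cap} to intervals $F_n$ increasing to $\X$. This gives functions $f_n$ with $\mathcal E_K(f_n)$ bounded. We have $\mathcal E_P(f_n)^{1/2}\le\mathcal E_K(f_n)^{1/2}+\|P-K\|_2$, and likewise for $Q$. So the functions $f_n(x)-f_n(y)$ are bounded in the $\ell^2$ space on $\X\times\X$ with weight $|P(x,y)|^2+|Q(x,y)|^2$. They tend to $0$ pointwise, hence weakly. By Mazur's lemma, suitable convex combinations $g_n$ of $f_n,f_{n+1},\dots$ satisfy $\mathcal E_P(g_n)+\mathcal E_Q(g_n)\to0$.
\end{proof}

\section{When the state $\tau[M]$ is quasifree}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $M=M^K$.

\smallskip
\emph{Step} 1: (a) implies (b). By \eqref{eq:tau}, $K$ is totally nonnegative, hence real. Suppose that $\rank(K-K^2)\ge2$. Choose $w=(K-K^2)^{1/2}\zeta$, with $\|\zeta\|\le1$, whose real and imaginary parts are linearly independent. Then $ww^*\le K-K^2$, so both $K\pm ww^*$ are positive contractions. By (Q2), $\varphi[K+ww^*]\le2\varphi[K]=2\tau[M]$. Lemma \ref{lem:dom} shows that $K+ww^*$ is totally nonnegative. But this kernel is not real, a contradiction.

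\smallskip
\emph{Step} 2: (b) implies (a). We can write $K=(1-t)P+tP'$ with $0<t<1$ and projections $P\le P'$, where $k=\rank(P'-P)\le1$. By (Q2),
\begin{equation}\label{eq:mix}
\varphi[K]=(1-t)\varphi[P]+t\varphi[P'],\qquad M=(1-t)M^P+tM^{P'}.
\end{equation}
Take $g_n$ from Corollary \ref{cor:gn} for the pair $P,P'$, and put
\[
S_n=\sum_xg_n(x)\bigl(\om(x)-P(x,x)\bigr).
\]
Then $S_n\to0$ in $L^2(M^P)$ and $S_n\to k$ in $L^2(M^{P'})$. After passing to a subsequence, both limits hold almost surely.

Fix a finite interval $F$. For large $n$, the difference $S_n-N_F$ depends only on $\eta=\om\setminus F$. Hence its limit is a function $r(\eta)$, and
\begin{equation}\label{eq:rigid}
N_F+r(\eta)\in\{0,k\}\qquad\text{$M$-almost surely}.
\end{equation}
So $N_F$ takes at most two values under the conditional measure $M^{K^\eta}$ of Lemma \ref{lem:cond}. By (Q1), $K^\eta$ has at most one eigenvalue in $(0,1)$, counted with multiplicity. By (Q1) again, the density matrix of $\varphi[K^\eta]$ has rank at most one on each $\bigwedge^m\C^F$. Its entries are nonnegative, so
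\[
\varphi[K^\eta](E^F_{XY})=\sqrt{M^{K^\eta}(X)\,M^{K^\eta}(Y)}.
\]
Integrating over $\eta$ gives $\varphi[K](E^F_{XY})=\tau[M](E^F_{XY})$.

\smallskip
\emph{Step} 3. If (a) and (b) hold, then \eqref{eq:mix} and Lemma \ref{lem:dom} show that $P$ and $P'$ are totally nonnegative. This is (c). Conversely, (c) implies (b) by (Q2).
\end{proof}

\begin{corollary}\label{cor:hell}
Let $P$ and $Q$ be totally nonnegative projections.

{\rm(i)} $M^P$ is number rigid: for finite $F$, the number $N_F$ is almost surely a function of $\om\setminus F$.

{\rm(ii)} $\int\sqrt{dM^P\,dM^Q}=d(P,Q)^{1/4}$. In particular, $M^P$ and $M^Q$ are disjoint unless $P-Q$ is Hilbert--Schmidt and $\|P-Q\|<1$.
\end{corollary}

\begin{proof}
For intervals, (i) is \eqref{eq:rigid} with $k=0$, and the general case follows. For (ii), choose a quasi-invariant $\nu$ dominating both measures. By Theorem \ref{thm:A}, the square roots of their densities have states $\varphi[P]$ and $\varphi[Q]$. Now apply Lemma \ref{lem:overlap}.
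\end{proof}

Two perfect measures whose canonical kernels are projections are either equivalent or disjoint \cite[Proposition 10.4]{O20}. For them, (ii) is a quantitative form of the criterion in \cite[Corollary 10.6]{O20}.

\section{Quasi-invariance and barriers}\label{sec:B}

In this section $K$ is a totally nonnegative projection with range $L$, and $M=M^K$. We fix a quasi-invariant $\nu\gg M$ and put $T=T[\nu]$, $\Psi=\sqrt{dM/d\nu}$. By Theorem \ref{thm:A}, $\Psi$ has state $\varphi[K]$.

We need the following description of positroids, which goes back to Postnikov and Oh \cite{Po,Oh}; see \cite[\S5]{ARW}. \emph{Let a $k$-dimensional subspace of $\R^F$ have nonnegative Pl\"ucker coordinates, and let $\mathcal B$ be the family of sets indexing the nonzero ones. A $k$-subset $X\subset F$ belongs to $\mathcal B$ if and only if $|X\cap I|\le\max_{Y\in\mathcal B}|Y\cap I|$ for every cut $I$ of $F$.}

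\begin{lemma}\label{lem:barrier}
Suppose that $M$ is not quasi-invariant. Then there are a barrier $I$, neighbouring points $x\in I$ and $y\in I^c$, and a function $\Phi\ge0$ with state $\varphi[K^I]$, such that $T(a_x^+a_y^-)\Phi\ne0$.
\end{lemma}

\begin{proof}
\emph{Step} 1 (Finding the cut). Fix a Borel version of $\Sigma=\{\Psi>0\}$. Adjacent transpositions generate the group. So there are neighbours $x,y$ and a set of positive measure of $\om\in\Sigma$ such that
\[
x\notin\om,\qquad y\in\om,\qquad\om':=(\om\setminus\{y\})\cup\{x\}\notin\Sigma.
\]
For a finite interval $F$, put
\[
\mathcal B_F(\om)=\{X\subset F:\ |X|=|\om\cap F|,\ X\cup(\om\setminus F)\in\Sigma\}.
\]
By Corollary \ref{cor:hell}(i) and (Q1), the conditional kernel $K^{\om\setminus F}$ is almost surely a projection. It is totally nonnegative. Since $\nu$ is quasi-invariant, the corresponding measure has support $\mathcal B_F(\om)$. So the description quoted above applies to $\mathcal B_F(\om)$.

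For $F\ni x,y$, the set $\om\cap F$ belongs to $\mathcal B_F(\om)$ and $\om'\cap F$ does not. Hence there is a cut $I_F$ of $F$, containing $x$ but not $y$, such that $\om\cap F$ maximizes $|X\cap I_F|$ over $X\in\mathcal B_F(\om)$. Let $F$ increase to $\X$. Along a subsequence, $I_F$ converges pointwise to a cut $I$ of $\X$, with $x\in I$ and $y\notin I$. Then
\begin{equation}\label{eq:max}
\sum_{z\in I}(\tilde\om(z)-\om(z))\le0\qquad\text{for all $\tilde\om\in\Sigma$ in the orbit of $\om$}.
\end{equation}
For a cut $I$, let $\Sigma_I$ be the Borel set of all $\om\in\Sigma$ satisfying \eqref{eq:max}. There are only countably many cuts. So we can fix one, with $x\in I$ and $y\notin I$, for which
\begin{equation}\label{eq:pos}
M\{\om\in\Sigma_I:\ x\notin\om,\ y\in\om\}>0.
\end{equation}

\emph{Step} 2 (The state on the top level). Let $\Lambda$ be the set of all images of points of $\Sigma_I$ under finitary permutations preserving $I$. Then $\Lambda\cap\Sigma=\Sigma_I$. Let $\Phi$ be the normalization of $1_\Lambda\Psi$.

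The function $T(a_z^+a_w^-)\Psi$, evaluated at $\om$, is a multiple of $\Psi((\om\setminus\{z\})\cup\{w\})$, and it vanishes unless $z\in\om$ and $w\notin\om\setminus\{z\}$. Two facts follow. First, $1_\Lambda$ commutes with $T(a_z^+a_w^-)$ if $z,w$ lie on the same side of the cut. Second, by \eqref{eq:max},
\[
1_\Lambda T(a^+(f)a^-(g))\Psi=0\qquad\text{for }f\in\ell^2(I^c),\ g\in\ell^2(I).
\]
Write $u'=\chi_Iu$ and $u''=\chi_{I^c}u$. For $u\in L$ and $v\in L^\perp$, (Q3) gives
\begin{gather*}
T\bigl(a^-(u')a^+(u')-a^+(u'')a^-(u')\bigr)\Psi=T(a^-(u')a^+(u))\Psi=0,\\
T\bigl(a^+(v'')a^-(v'')+a^+(v'')a^-(v')\bigr)\Psi=T(a^+(v'')a^-(v))\Psi=0.
\end{gather*}
Multiplying by $1_\Lambda$, we see that $a^-(u')a^+(u')$ and $a^+(v'')a^-(v'')$ annihilate $\Phi$. For $u\in L\cap\ell^2(I^c)$ and $v\in L^\perp\cap\ell^2(I)$, the elements $a^-(u)a^+(u)$ and $a^+(v)a^-(v)$ annihilate $\Psi$ and commute with $1_\Lambda$. So they annihilate $\Phi$ as well. By \eqref{eq:LI} and (Q3), $\Phi$ has state $\varphi[K^I]$.

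\smallskip
\emph{Step} 3. Since $(\Phi,\Psi)>0$, Lemma \ref{lem:overlap} shows that $K-K^I$ is Hilbert--Schmidt. By \eqref{eq:pos}, we have $T(a_x^+a_y^-)\Phi\ne0$, and also $K^I(x,x)<1$ and $K^I(y,y)>0$. In view of \eqref{eq:LI}, these inequalities give $L^\perp\cap\ell^2(I)\ne0$ and $L\cap\ell^2(I^c)\ne0$. So $I$ is a barrier.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Step} 1. If there is no barrier, then $M$ is quasi-invariant by Lemma \ref{lem:barrier}.

\smallskip
\emph{Step} 2. Suppose that $I$ is a barrier and that $M$ is quasi-invariant. Take $\nu=M$, so that $\Psi=1$. It follows from \eqref{eq:LI} that $L\cap L_I^\perp=L^\perp\cap L_I=0$. Thus the Hilbert--Schmidt operator $K-K^I$ has no eigenvalue $\pm1$, and $d(K^I,K)>0$. By Lemma \ref{lem:overlap}, some unit vector $\Phi$ has state $\varphi[K^I]$.

Choose unit vectors $v\in L^\perp\cap\ell^2(I)$ and $u\in L\cap\ell^2(I^c)$. Then $\Phi'=T(a^+(v)a^-(u))\Phi$ is a unit vector. Let $g$ be a cylinder function. Expand $g\,a^+(v)a^-(u)$ in creation and annihilation operators of vectors from the four summands in \eqref{eq:LI}. Among the factors supported in $I$, each monomial has one more creation operator than annihilation operators. The anticommutation relations preserve this property. Moving the factors that annihilate $\Phi$ to the right, we express $g\Phi'$ as a combination of vectors
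\[
T\bigl(a^+(v_1)\cdots a^+(v_k)a^-(u_1)\cdots a^-(u_k)\bigr)\Phi,\qquad v_j\in L_I^\perp,\ u_j\in L_I,
\]
in each of which some $v_j$ is supported in $I$. That $v_j$ lies in $L^\perp$, so the vector is orthogonal to $\Psi$ by (Q3). Hence $\int g\Phi'\,dM=0$ for every cylinder function $g$. This gives $\Phi'=0$, a contradiction.

\smallskip
\emph{Step} 3. Finally, consider an operator as in Theorem \ref{thm:A}(c) with $P\ne P'$. The set $\{S_n\to0\}$ from Section \ref{sec:A} is invariant. It carries $M^P$ and is null for $M^{P'}$. Thus the mixture \eqref{eq:mix} is quasi-invariant if and only if both components are. Together with Theorem \ref{thm:A}, this proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}]
For a cut of $\Z_{\ge0}$, either $I$ or $I^c$ is finite, and so $K-K^I$ has finite rank. If $I$ is finite, then $L\cap\ell^2(I^c)\ne0$ automatically. If $I^c$ is finite, then $L^\perp\cap\ell^2(I)\ne0$ automatically. Hence there is no barrier exactly when neither $L$ nor $L^\perp$ contains a nonzero finitely supported vector. This means that $0<K_F<1$ for all finite $F$.
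\end{proof}

\section{Applications and remarks}\label{sec:app}

\subsection{Limits of orthogonal polynomial ensembles}

Let $\X\subset\R$ have finite intervals. By an \emph{orthogonal polynomial kernel} we mean the projection onto an $N$-dimensional subspace of $\ell^2(\X)$ of the form $\{W^{1/2}p:\deg p<N\}$. Here $p$ is a polynomial and $W\ge0$ is a function on $\X$, which is allowed to vanish.

\begin{theorem}
Let a projection $K\ne0,1$ be a pointwise limit of orthogonal polynomial kernels $K_n$. Then $\tau[M^K]=\varphi[K]$. The measure $M^K$ is perfect if and only if $0<K(x,x)<1$ for all $x\in\X$.
\end{theorem}

\begin{proof}
The Pl\"ucker coordinates of the range $L_n$ of $K_n$ are nonnegative multiples of Vandermonde determinants. So $K$ is totally nonnegative, and Theorem \ref{thm:A} applies. If $M^K$ is quasi-invariant and one site is almost surely empty, then so are all sites; the same holds for occupied sites. Hence the condition on the diagonal is necessary. Assume now that it holds.

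We first check that the range $L$ of $K$ has a division property: if $u\in L$ and $u(x)=0$, then some $\tilde u\in L$ satisfies $\tilde u(z)=u(z)/(z-x)$ for all $z\ne x$. Indeed, $K_n\to K$ strongly and $K(x,x)>0$. So
\[
u_n=K_nu-\frac{(K_nu)(x)}{K_n(x,x)}K_ne_x\in L_n
\]
vanishes at $x$ and tends to $u$. Dividing the polynomial of $u_n$ by $z-x$ gives $\tilde u_n\in L_n$. Since $x$ is isolated in $\X$, the $\tilde u_n$ converge in $\ell^2(\X\setminus\{x\})$. The values $\tilde u_n(x)$ are bounded, for otherwise $e_x\in L$ and $K(x,x)=1$. Take $\tilde u$ to be a limit point.

Suppose that $I$ is a barrier. Choose $v\in L^\perp\cap\ell^2(I)$ and $x\in I$ with $v(x)\ne0$. For $u\in L\cap\ell^2(I^c)$, the relation $(\tilde u,v)=0$ forces $\tilde u(x)=0$. So the nonzero closed subspace $L\cap\ell^2(I^c)$ is invariant under multiplication by $(z-x)^{-1}$. On $\ell^2(I^c)$ this is a bounded selfadjoint diagonal operator with distinct eigenvalues. The subspace therefore contains some $e_z$, and $K(z,z)=1$. This contradiction and Theorem \ref{thm:B} finish the proof.
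\end{proof}

\subsection{Jacobi matrices}

Let $\X\subset\Z$ be an interval, and let $J$ be a real symmetric tridiagonal matrix on $\X$ with $J(x,x+1)>0$. Assume that $J$ is essentially selfadjoint on the finitely supported functions.

\begin{theorem}\label{thm:jacobi}
Let $K$ be the spectral projection of $J$ for a half-line $(r,\infty)$ or $[r,\infty)$. Then $M^K$ is perfect with canonical kernel $K$, and it is number rigid. For a fixed $J$, distinct projections of this form give disjoint measures.
\end{theorem}

\begin{proof}
\emph{Step} 1. For finite $\X$, the projection $K$ is totally nonnegative by the theorem quoted at the start of the paper. In general, the finite truncations of $J$ converge to $J$ in the strong resolvent sense. If $r$ is not an eigenvalue of $J$, then their spectral projections converge strongly to $K$ \cite[Theorems VIII.24 and VIII.25]{RS}. The remaining projections are monotone limits of these. So $K$ is always totally nonnegative. Corollary \ref{cor:hell} gives rigidity. It also gives disjointness, since distinct nested projections are at distance $1$.

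\smallskip
\emph{Step} 2. Suppose that $M^K$ is not quasi-invariant, and take $I,x,y,\Phi$ from Lemma \ref{lem:barrier}. Write $J=J_0+W$, where $W$ consists of the finitely many entries joining $I$ with $I^c$. Then $J_0$ commutes with $\chi_I$. For $u\in L\cap\ell^2(I^c)$ and $v\in L^\perp\cap\ell^2(I)$, both $(e^{itJ}u,v)$ and $(e^{itJ_0}u,v)$ vanish identically. By Duhamel's formula, their difference is $it(Wu,v)+o(t)$. So $(Wu,v)=0$.

For $W_+=\chi_IW\chi_{I^c}$ this says that $(1-K^I)W_+K^I=0$. Also $\tr(K^IW_+)=0$, because $K^I$ commutes with $\chi_I$. Put $b=\sum W_+(z,w)a_z^+a_w^-$. By \eqref{eq:qf},
\[
\|T(b)\Phi\|^2=|\tr(K^IW_+)|^2+\|(1-K^I)W_+K^I\|_2^2=0.
\]
On the other hand, for neighbours $z,w$ the element $a_z^+a_w^-$ is a matrix unit, so it preserves nonnegativity of functions. Hence $T(b)\Phi\ge J(x,y)\,T(a_x^+a_y^-)\Phi$ pointwise. The right-hand side is nonnegative and nonzero, a contradiction.
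\end{proof}

The theorem covers the discrete sine, Hermite, Laguerre and Jacobi kernels of \cite[Theorems 8.2 and 8.3]{O20}, and it extends \cite[Theorem 10.7]{O20}. (The Laguerre signs in \cite[Theorem 8.2]{O20} match the classical normalization, with leading coefficients of sign $(-1)^n$.) It also covers every discrete Schr\"odinger operator on $\Z$, with an arbitrary real potential.

\subsection{Gamma kernel measures}

Let $\X=\Z+\frac12$. Suppose that either $z'=\bar z\notin\R$, or $z,z'$ are real and lie in a common interval $(n,n+1)$, $n\in\Z$. The gamma kernel $K_{z,z'}$ is the projection onto the positive spectrum of the Jacobi matrix
\[
J(x,x)=-(2x+z+z'),\qquad J(x,x+1)=\sqrt{(z+x+\tfrac12)(z'+x+\tfrac12)};
\]
see \cite[\S1.4]{O11}. This matrix is essentially selfadjoint by Carleman's criterion. So the gamma kernel measure is perfect, by Theorem \ref{thm:jacobi}.

Put $\mu=z-z'$, $R(x)=\Gamma(z+x+\frac12)/\Gamma(z'+x+\frac12)$, and $\psi=\Gamma'/\Gamma$. By \cite[Theorem 1.4]{O11}, for $\mu\ne0$ and $x\ne y$,
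\begin{gather*}
(x-y)^2K_{z,z'}(x,y)^2=c^2\Bigl(\frac{R(x)}{R(y)}+\frac{R(y)}{R(x)}-2\Bigr),\qquad c=\frac{\sin\pi z\,\sin\pi z'}{\pi\sin\pi\mu},\\
K_{z,z'}(x,x)=c\,\bigl(\psi(z+x+\tfrac12)-\psi(z'+x+\tfrac12)\bigr).
\end{gather*}
For $\mu=0$ one takes the limits of these expressions \cite[Theorem 1.5]{O11}.

\begin{theorem}
Gamma kernel measures with distinct unordered pairs of parameters are disjoint.
\end{theorem}

\begin{proof}
Suppose that the measures with kernels $P=K_{z,z'}$ and $Q=K_{w,w'}$ are not disjoint. Being perfect, they are equivalent. By Corollary \ref{cor:hell}, $P-Q$ is Hilbert--Schmidt.

\smallskip
\emph{Step} 1. Let $x\to+\infty$ and $y\to-\infty$ with $x/|y|\to s\in(0,\infty)$. By the reflection formula, $R(x)\sim x^\mu$ and $R(y)\sim\gamma^{-1}|y|^\mu$, where
\[
\gamma=\frac{\sin\pi z}{\sin\pi z'}=\cos\pi\mu+\sin\pi\mu\,\cot\pi z'.
\]
Likewise $\psi(z+y+\frac12)=\log|y|-\pi\cot\pi z+o(1)$. Hence $(x-y)^2P(x,y)^2$ tends, locally uniformly in $s$, to
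\[
k_{z,z'}(s)=\begin{cases}c^2(\gamma s^\mu+\gamma^{-1}s^{-\mu}-2),&\mu\ne0,\\[2pt] (\pi^{-1}\sin\pi z)^4(\log s+\pi\cot\pi z)^2,&\mu=0.\end{cases}
\]
If $k_{z,z'}\ne k_{w,w'}$, then $|P(x,y)-Q(x,y)|\ge\eps/(x-y)$ far out in some sector, with $\eps>0$. This contradicts square summability. So the two functions coincide.

Comparing exponents, and interchanging $w,w'$ if necessary, we get $w-w'=\mu$. Comparing ratios of coefficients, we get $\cot\pi w'=\cot\pi z'$. Thus $(w,w')=(z+m,z'+m)$ with $m\in\Z$.

\smallskip
\emph{Step} 2. Now $Q(x,x)=P(x+m,x+m)$. The recurrence for $\psi$ gives
\[
P(x+1,x+1)-P(x,x)=-\frac{C}{(z+x+\frac12)(z'+x+\frac12)}<0,
\]
where $C=c\mu>0$ for $\mu\ne0$, and $C=(\pi^{-1}\sin\pi z)^2$ for $\mu=0$. So if $m\ne0$, the differences $Q(x,x)-P(x,x)$ are nonzero and all have the same sign.

Take $g_n$ from Corollary \ref{cor:gn} with $K=P$. Under each of the two measures, $N_{g_n}$ minus its mean tends to $0$ in probability. The measures are equivalent, so the difference of the means tends to $0$:
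\[
\sum_xg_n(x)\bigl(Q(x,x)-P(x,x)\bigr)\to0.
\]
Since $g_n\ge0$ and $g_n\to1$ pointwise, this forces $m=0$.
\end{proof}

\subsection{Remarks}

\begin{remark}
Both less obvious features of the classification do occur. A nontrivial mixture of the $N$-point and $(N+1)$-point ensembles with the same positive weight is perfect, and its canonical kernel is not a projection.

On $\Z$, barriers at half-lines cannot be ignored. Take the direct sum of two totally nonnegative projections on $\Z_{<0}$ and $\Z_{\ge0}$, each satisfying condition (2) of the introduction. The sum is totally nonnegative and satisfies (2), but $\Z_{<0}$ is a barrier.
\end{remark}

\begin{remark}
Corollary \ref{cor:hell}(ii) decides disjointness for all totally nonnegative projections. The equivalence problem for arbitrary determinantal measures, posed in \cite{O11}, is not settled here. Nor do we treat continuous phase spaces.
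\end{remark}

\end{document}
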